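\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\E}{\mathcal E}
\newcommand{\Li}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title[Ample homogeneous vector bundles]
{Positivity and global generation of homogeneous vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every complex flag variety $G/P$ of dimension at least two
carries ample homogeneous vector bundles which are not globally
generated, and that no fixed twist or symmetric power removes this
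defect. We determine the smallest rank of such a bundle on every
projective space. It is $33$ on $\PP^2$, and the corresponding number
for $\PP^1\times\PP^1$ is $22$. In the positive direction, we prove that
a homogeneous bundle is nef if and only if it is an iterated extension of
globally generated homogeneous bundles. As an application, every ample
homogeneous bundle on $G/P$ is positive in the sense of Griffiths, and is
even dual Nakano positive.
\end{abstract}

\maketitle

\section{Introduction}

Homogeneous vector bundles on a flag variety $G/P$ correspond to
finite-dimensional representations of the parabolic subgroup $P$, and
they have long served as a testing ground for the notions of positivity
introduced in \cite{Ha, Gr}. For a completely reducible representation
everything can be read off from the highest weights, by the work of Bott
\cite{Bo}. In particular, an ample bundle of this kind is globally
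generated. For general representations, Snow \cite{Sn1} described the
ampleness of the bundle in terms of weights, assuming global generation.
The question whether an ample homogeneous bundle is automatically
globally generated goes back to Snow's work (see \cite{Sn1, Sn2}), and to
our knowledge it has remained open. Without homogeneity there are
counterexamples on $\PP^2$ due to Gieseker \cite{Gi}. The parallel
question for toric vector bundles was studied in \cite{HMP} and answered
negatively in \cite{DJS}. Those examples are not homogeneous.

The goal of this paper is to settle the question for all flag varieties.
The answer is negative except on $\PP^1$. In fact, given a line bundle
$L_0$ and an integer $m$, we construct an ample homogeneous bundle $E$
such that $E\otimes L_0^{-1}$ is still ample, while none of
$E,S^2E,\ldots,S^mE$ is generated by its sections at any point
(Theorem~\ref{thm:main}).

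Such bundles are necessarily rather large. For $n\ge2$ and $k\ge 0$ we
prove that the least rank of a nef homogeneous bundle $N$ on $\PP^n$ for
which $N(k)$ is not globally generated is exactly
\begin{equation}\label{eq:rank}
r(n,k):=1+\left(\binom{n+k+1}{n}-1\right)\binom{n+k+2}{n}
-\binom{n+k}{n}\binom{n+k+1}{n}
\end{equation}
(Theorem~\ref{thm:Pn}). The case $k=1$ describes ample bundles. Thus every
ample homogeneous bundle of rank at most $32$ on $\PP^2$, or of rank at
most $140$ on $\PP^3$, is globally generated, and neither bound can be
improved. We solve the same problem for $\PP^1\times\PP^1$
(Theorem~\ref{thm:quadric}). For other flag varieties we do not
determine the minimal rank.

The lower bounds rest on a structure theorem: a nef homogeneous bundle
has a filtration whose quotients are globally generated
(Theorem~\ref{thm:nef}). This theorem also answers, for homogeneous
bundles, the question of Griffiths \cite{Gr} whether an ample bundle has
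a positively curved metric. The answer is affirmative
(Theorem~\ref{thm:ample}), although our examples show that it cannot be
reached through global generation of the bundle itself.

Several ingredients come from earlier work. That nefness and ampleness of
an equivariant bundle can be tested on invariant curves is known from
\cite{HMP} for toric varieties and from \cite{BHN} for flag varieties.
The rescaling of extension classes used to construct metrics is due to
Umemura \cite{Um}. In Section~\ref{sec:Pn} we view a representation of
$P$ as a diagram of Levi constituents, as in the quiver approach of
\cite{OR1, OR2}.

We work over $\C$ throughout. Representations of algebraic groups are
rational and finite-dimensional, and $M_\mu$ denotes the $\mu$-weight
space of a module $M$. For integers $a\le b$ we write $[a,b]$ for
$\{a,a+1,\ldots,b\}$. We use the following facts on nef bundles without
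further comment (see \cite[Chapter 6]{La}). Globally generated bundles
are nef. Quotients, extensions and restrictions of nef bundles are nef.
The tensor product of a nef bundle and an ample line bundle is ample.

\section{Homogeneous bundles and parabolic modules}\label{sec:prelim}

In this section, we fix notation and translate two properties of a
homogeneous bundle into properties of weight vectors in its fiber.

\subsection{Homogeneous bundles}

Let $G$ be a simply connected semisimple group. Let
$\mf g=\mf n_-\oplus\mf h\oplus\mf n_+$ be its Lie algebra, with
Chevalley generators $e_i,f_i,h_i$ and simple roots $\alpha_i$, for
$i\in I$. We fix a proper subset $J\subset I$. Let $P$ be the parabolic
subgroup whose Lie algebra $\mf p=\mf l\oplus\mf u_-$ is generated by
$\mf h$, $\mf n_-$ and the $e_j$ with $j\in J$. Here $\mf l$ is the Levi
subalgebra and $\mf u_-$ is the nilradical. Set $X=G/P$.

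A {\em homogeneous} bundle on $X$ is a $G$-equivariant vector bundle. The
functor $M\mapsto\E(M):=G\times_PM$ is an exact equivalence from
$P$-modules to homogeneous bundles. An integral weight $\la$ with
$\la(h_j)=0$ for all $j\in J$ defines a one-dimensional $P$-module
$\C_\la$ and a line bundle $\Li_\la=\E(\C_\la)$. Every line bundle on $X$
has this form, and $\Li_\la$ is ample if and only if $\la(h_i)>0$ for all
$i\notin J$. For a dominant weight $\mu$, let $V(\mu)$ be the irreducible
$G$-module of highest weight $\mu$.

For a $P$-module $M$ we put
\[
M^+:=\{v\in M\mid e_jv=0\text{ for all }j\in J\}.
\]
The functor $M\mapsto M^+$ is exact, because $M$ is a semisimple
$\mf l$-module. The space $M^+$ is stable under $\mf h$ and under $f_i$
for $i\notin J$.

\subsection{Global generation}

We call a vector $v\in M^+_\mu$ {\em admissible} if $\mu$ is dominant and
\[
f_i^{\mu(h_i)+1}v=0\qquad\text{for all }i\notin J.
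\]

\begin{lem}\label{lem:gg}
The admissible vectors of weight $\mu$ are precisely the images of a
highest weight vector under $P$-homomorphisms $V(\mu)\to M$. The bundle
$\E(M)$ is globally generated if and only if $M$ is generated by
admissible vectors.
\end{lem}

\begin{proof}
The image of a highest weight vector $v_\mu$ is clearly admissible.
Conversely, let $v$ be admissible. For $j\in J$ we also have
$f_j^{\mu(h_j)+1}v=0$, by $\mf{sl}_2$-theory. The $\mf n_-$-module
$V(\mu)$ is generated by $v_\mu$, with defining relations
$f_i^{\mu(h_i)+1}v_\mu=0$ for $i\in I$. Hence there is an
$\mf n_-$-homomorphism $V(\mu)\to M$ sending $v_\mu$ to $v$. It preserves
weights. It commutes with $e_j$ for $j\in J$, since $e_j$ kills both
$v_\mu$ and $v$, and
$[e_j,U(\mf n_-)]\subseteq U(\mf n_-)+U(\mf n_-)h_j$. This proves the
first statement.

By homogeneity, $\E(M)$ is globally generated if and only if the
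$P$-equivariant evaluation map $H^0(X,\E(M))\to M$ is surjective. In that
case $M$ is a quotient of a $G$-module. Conversely, if $M$ is a quotient
of a $G$-module $V$, then $\E(M)$ is a quotient of the trivial bundle
$\E(V)$. Since $G$-modules are semisimple, the second statement follows
from the first.
\end{proof}

\subsection{Schubert lines}

For $i\notin J$, let $C_i\cong\PP^1$ be the orbit of the base point of
$X$ under the subgroup $SL_2$ attached to $\alpha_i$. The line bundle
$\Li_\la$ has degree $\la(h_i)$ on $C_i$.

\begin{lem}\label{lem:line}
Let $i\notin J$, and suppose that $\E(M)|_{C_i}$ is nef. Let $\mu$ be a
weight of $M$ such that $M_{\mu+\alpha_i}=0$. Then $\mu(h_i)\ge0$ and
$f_i^{\mu(h_i)+1}M_\mu=0$.
\end{lem}

\begin{proof}
The restriction $\E(M)|_{C_i}$ is the homogeneous bundle on $\PP^1$
attached to $M$, regarded as a module over $\C h_i+\C f_i$. The nilpotent
operator $f_i$ has a Jordan basis consisting of weight vectors. Consider a
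Jordan block $x,f_ix,\ldots,f_i^{\ell}x$ with $h_ix=ax$. It is the tensor
product of the irreducible $SL_2$-module of dimension $\ell+1$ with the
character $a-\ell$. It therefore contributes the summand
$\OO(a-\ell)^{\oplus(\ell+1)}$, and nefness gives $\ell\le a$. Since
$M_{\mu+\alpha_i}=0$, the space $M_\mu$ is spanned by initial vectors of
Jordan blocks. The lemma follows.
\end{proof}

\section{Positivity of homogeneous bundles}\label{sec:pos}

In this section, we describe the nef homogeneous bundles and construct
metrics on the ample ones. We then obtain a criterion for global
generation which is used in Sections~\ref{sec:Pn} and~\ref{sec:quadric}.

\subsection{Nef bundles}

By a {\em dominant filtration} of a $P$-module $M$ we mean a chain of
submodules
\begin{equation}\label{eq:filt}
0=M^0\subset M^1\subset\cdots\subset M^\ell=M
\end{equation}
in which each $F^t:=M^t/M^{t-1}$ is a nonzero quotient of the $P$-module
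$V(\nu^t)$, for some dominant weight $\nu^t$.

\begin{thm}\label{thm:nef}
The following conditions on a $P$-module $M$ are equivalent.
\begin{itemize}
\item[(i)] $\E(M)$ is nef.
\item[(ii)] $\E(M)|_{C_i}$ is nef for all $i\notin J$.
\item[(iii)] $M$ has a dominant filtration.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Under (iii), the bundle $\E(M)$ is an iterated
extension of globally generated bundles, so (i) holds.

Assume (ii), with $M\ne0$. Let $\mu$ be a weight of $M$ which is maximal
in the dominance order, and let $0\ne v\in M_\mu$. Then $v\in M^+$, so
$\mu(h_j)\ge0$ for $j\in J$. By Lemma~\ref{lem:line}, $v$ is admissible.
By Lemma~\ref{lem:gg}, it generates a quotient $M^1$ of $V(\mu)$. The
module $M/M^1$ again satisfies (ii), and (iii) follows by induction on
$\dim M$.
\end{proof}

\subsection{Ample bundles and metrics}

A holomorphic vector bundle $E$ is called {\em dual Nakano positive} if
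$E^*$ has a Hermitian metric whose curvature is negative in the sense of
Nakano. A dual Nakano positive bundle is Griffiths positive, and a
Griffiths positive bundle on a projective manifold is ample. Subbundles
inherit Nakano negativity, so quotient bundles inherit dual Nakano
positivity. For these facts see \cite[Chapter VII]{De} and
\cite[Chapter 6]{La}. The next lemma is proved by the argument of
\cite{Um}.

\begin{lem}\label{lem:ext}
On a compact complex manifold, an extension of dual Nakano positive
bundles is dual Nakano positive.
\end{lem}

\begin{proof}
Let $0\to S\to E\to Q\to0$ be such an extension. In terms of a smooth
splitting we have
$\bar\partial_E=(\bar\partial_S\oplus\bar\partial_Q)+\beta$, where
$\beta$ is a $(0,1)$-form with values in $\mathrm{Hom}(Q,S)$. Replacing
$\beta$ by $t\beta$ gives holomorphic structures $E_t$ on the same smooth
bundle, with $E_0=S\oplus Q$ and $E_t\cong E$ for $t\neq0$. Give all of
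them the direct sum of the two given metrics. The Chern curvature depends
continuously on $t$, and it is dual Nakano positive at $t=0$. By
compactness it remains so for small $t$.
\end{proof}

Let $A_0$ denote the line bundle on $X$ which has degree $1$ on every
$C_i$. It is ample.

\begin{thm}\label{thm:ample}
The following conditions on a homogeneous bundle $E$ on $G/P$ are
equivalent.
\begin{itemize}
\item[(i)] $E$ is ample.
\item[(ii)] $E\otimes A_0^{-1}$ is nef.
\item[(iii)] $E$ is dual Nakano positive.
\item[(iv)] $E$ is Griffiths positive.
\end{itemize}
\end{thm}

\begin{proof}
If $E$ is ample, then $E|_{C_i}$ is a sum of line bundles of positive
degree for each $i\notin J$. Thus (ii) follows from
Theorem~\ref{thm:nef}. If (ii) holds, the same theorem shows that $E$ is
an iterated extension of quotients of direct sums of copies of $A_0$.
These quotients are dual Nakano positive, and Lemma~\ref{lem:ext} gives
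(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) were
recalled above.
\end{proof}

\subsection{Lifting generators}

Fix a dominant filtration \eqref{eq:filt}. The module $F^t$ is generated
by the image of a highest weight vector of $V(\nu^t)$. A preimage of this
generator in $(M^t)^+_{\nu^t}$ will be called a {\em lift at step $t$}.
Lifts exist, because the functor $M\mapsto M^+$ is exact. Adding an
element of $(M^{t-1})^+_{\nu^t}$ to a lift produces another lift. Every
lift $v$ at step $t$ satisfies
\begin{equation}\label{eq:drop}
f_i^{\nu^t(h_i)+1}v\in M^{t-1}\qquad(i\in I).
\end{equation}

\begin{lem}\label{lem:lift}
Let $\la$ be dominant, with $\la(h_j)=0$ for $j\in J$. Suppose that
$\E(M)\otimes\Li_\la$ is not globally generated. Then there is a step $t$
at which no lift $v$ satisfies
\[
f_i^{\nu^t(h_i)+\la(h_i)+1}v=0\qquad\text{for all }i\notin J.
\]
\end{lem}

\begin{proof}
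Otherwise choose such a lift at every step. These vectors generate $M$,
and they are admissible in $M\otimes\C_\la$. This contradicts
Lemma~\ref{lem:gg}.
\end{proof}

\section{Ample bundles which are not globally generated}\label{sec:main}

In this section, we construct the counterexamples. The construction uses
only the first terms of a Koszul complex, and so it is equivariant for
any group action.

\subsection{A nef extension of the structure sheaf}

\begin{prop}\label{prop:koszul}
Let $Y$ be a smooth projective variety of dimension at least two, with an
action of an algebraic group $H$. Let $L$ be an ample $H$-linearized line
bundle and let $m\ge1$. Then there is an exact sequence of
$H$-equivariant vector bundles
\begin{equation}\label{eq:N}
0\longrightarrow F\longrightarrow N\longrightarrow\OO_Y\longrightarrow0
\end{equation}
such that $F$ is globally generated, and the induced map
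\[
H^0(Y,S^jN\otimes L^j)\longrightarrow H^0(Y,L^j)
\]
is zero for $1\le j\le m$.
\end{prop}

\begin{proof}
Choose $a>m$ such that $A=L^a$ is globally generated, and put
$U=H^0(Y,A)$. The Koszul complex of $U\otimes A^{-1}\to\OO_Y$ gives exact
sequences of equivariant vector bundles
\begin{gather}
0\longrightarrow Z\longrightarrow U\otimes A^{-1}\longrightarrow\OO_Y
\longrightarrow0,\label{eq:K1}\\
0\longrightarrow K\longrightarrow\textstyle\bigwedge^2U\otimes A^{-2}
\longrightarrow Z\longrightarrow0.\label{eq:K2}
\end{gather}
Since $A^2$ is globally generated, $\bigwedge^2U\otimes A^{-2}$ is an
equivariant subbundle of $W\otimes\OO_Y$, where
$W=\bigwedge^2U\otimes H^0(Y,A^2)^*$. Define $F$ by the exact sequence
\begin{equation}\label{eq:K3}
0\longrightarrow K\longrightarrow W\otimes\OO_Y\longrightarrow F
\longrightarrow0.
\end{equation}
Then $F$ is a globally generated vector bundle. The sequence
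\eqref{eq:K2} maps to \eqref{eq:K3} by the identity on $K$, and this
induces a map $Z\to F$. We define \eqref{eq:N} to be the pushout of
\eqref{eq:K1} along this map, and we denote its class by
$\xi\in H^1(Y,F)$.

Let $1\le j\le m$. Multiplication by $\xi$ is the composite of the first
two maps in
\[
H^0(L^j)\longrightarrow H^1(Z\otimes L^j)\longrightarrow
H^1(F\otimes L^j)\longrightarrow H^2(K\otimes L^j).
\]
Here the first and the last map are the connecting homomorphisms of
\eqref{eq:K1} and \eqref{eq:K3}. The first map is injective, because
$H^0(L^{j-a})=0$. By naturality, the composite of the last two maps is
the connecting homomorphism of \eqref{eq:K2}. It is injective as well,
because $H^1(L^{j-2a})=0$ by the Kodaira vanishing theorem. This is where
$\dim Y\ge2$ is used. We conclude that multiplication by $\xi$ is
injective on $H^0(L^j)$.

Let $Q_j$ be the quotient of $S^jN$ by the image of
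$S^2F\otimes S^{j-2}N$, with the convention $Q_1=N$. It is an extension
of $\OO_Y$ by $F$, and its class is $j\xi$. Indeed, if $s$ and $s'$ are
local splittings of \eqref{eq:N}, then $s^j-s'^j=j(s-s')s^{j-1}$ in
$Q_j$. A section $\sigma$ of $L^j$ which lifts to $S^jN\otimes L^j$ also
lifts to $Q_j\otimes L^j$. Hence $j\xi\sigma=0$, and so $\sigma=0$.
\end{proof}

\subsection{The case of flag varieties}

\begin{thm}\label{thm:main}
Let $X=G/P$ have dimension at least two. Let $L_0$ be a line bundle on
$X$ and let $m\ge1$. Then there is a homogeneous vector bundle $E$ on $X$
with the following properties.
\begin{itemize}
\item[(i)] Both $E$ and $E\otimes L_0^{-1}$ are ample.
\item[(ii)] For $1\le j\le m$, the bundle $S^jE$ is not generated by its
global sections at any point of $X$.
\end{itemize}
\end{thm}

\begin{proof}
Choose an ample line bundle $L$ such that $L\otimes L_0^{-1}$ is also
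ample. Apply Proposition~\ref{prop:koszul} with $H=G$, and set
$E=N\otimes L$. The bundle $N$ is an extension of globally generated
bundles, so it is nef. This gives (i). The bundle $S^jE$ surjects onto
$L^j$, and every global section of $S^jE$ lies in the kernel of this
surjection. This gives (ii).
\end{proof}

Every ample bundle on $\PP^1$ is globally generated. We therefore obtain
the following.

\begin{cor}
All ample homogeneous vector bundles on $G/P$ are globally generated if
and only if $G/P\cong\PP^1$.
\end{cor}

\begin{rem}
Taking $H$ to be a torus in Proposition~\ref{prop:koszul}, we obtain ample
toric vector bundles which are not globally generated, on every smooth
projective toric variety of dimension at least two. The first examples of
this kind were found in \cite{DJS} by a different method.
\end{rem}

\section{The minimal rank on projective spaces}\label{sec:Pn}

In this section, we show that the number $r(n,k)$ of \eqref{eq:rank} is
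the least rank in which global generation can fail on $\PP^n$. We assume
that $n\ge2$ and $k\ge0$.

\subsection{Levi constituents}\label{sec:GT}

Let $G=SL_{n+1}$, with rows and columns indexed by $[0,n]$. We write
weights as tuples $\mu=(\mu_0,\ldots,\mu_n)\in\Z^{n+1}$, modulo
$(1,\ldots,1)$. Let $J$ consist of all simple roots other than
$\alpha=\epsilon_0-\epsilon_1$. Then $X=\PP^n$ and
$\OO(k)=\Li_{k\epsilon_0}$. The nilradical $\mf u_-$ is abelian, with
basis the matrix units $E_{r0}$ for $1\le r\le n$. Its highest weight
vector for $\mf l$ is $f:=E_{10}$.

Let $\La=(\La_0\ge\cdots\ge\La_n)$. By the branching rule, $V(\La)$ is a
multiplicity-free $\mf l$-module. Its constituents are indexed by the
tuples $\sigma=(\sigma_1,\ldots,\sigma_n)$ with
\[
\La_r\le\sigma_r\le\La_{r-1}\qquad(1\le r\le n).
\]
We call $\sigma$ the {\em type} of the constituent. The constituent of
type $\sigma$ has highest weight
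$(\sum\La_r-\sum\sigma_r,\sigma_1,\ldots,\sigma_n)$. Its dimension is
that of the irreducible $GL_n$-module of highest weight $\sigma$, which we
denote by $\dim\sigma$.

By Pieri's rule, $\mf u_-$ maps the constituent of type $\sigma$ into the
sum of those of types $\sigma+\epsilon_r$. Whenever the types $\sigma$ and
$\sigma+\epsilon_r$ both occur, the corresponding component of this map is
nonzero. This is read off from the Gelfand--Tsetlin formulas
\cite[Theorem 2.3]{Mo}. It has two consequences for a quotient $F$ of the
$P$-module $V(\La)$.
\begin{itemize}
\item[(A)] If the type $\sigma$ occurs in $F$, then so does every type
$\sigma'$ with $\La_r\le\sigma'_r\le\sigma_r$ for all $r$.
\item[(B)] If the types $\sigma$ and $\sigma+\epsilon_1$ occur in $F$,
then $f$ maps a highest weight vector of the former to a highest weight
vector of the latter.
\end{itemize}
For (B), note that the tensor product of $f$ with a highest weight vector
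of type $\sigma$ generates the summand of type $\sigma+\epsilon_1$ in the
tensor product.

For $p,q\ge0$ and $c\ge0$ we set
\[
D(p,q):=\dim(p,0,\ldots,0,-q),\qquad
g(c):=\sum_{p=1}^{c}\ \sum_{q=0}^{c+1}D(p,q).
\]
Put $s_p=\dim S^p\C^n$ for $p\ge0$, and $s_{-1}=0$. Then
$D(p,q)=s_ps_q-s_{p-1}s_{q-1}$ and $\sum_{p=0}^cs_p=\binom{n+c}{n}$.
Summing, we find that
\begin{equation}\label{eq:rg}
r(n,k)=1+g(k+1).
\end{equation}

\subsection{An example}

\begin{prop}\label{prop:ex}
There is a nef homogeneous bundle $N$ of rank $r(n,k)$ on $\PP^n$ such
that $N(k)$ is not globally generated.
\end{prop}

\begin{proof}
Let $\La=(k+1,1,0,\ldots,0,-k-2)$, with $n-2$ zeros. The constituents of
$V(\La)$ with $\sigma_2=1$ span a $P$-submodule. Let $F$ be the quotient
by this submodule. The types occurring in $F$ are
\[
(p,0,\ldots,0,-q),\qquad 1\le p\le k+1,\quad 0\le q\le k+2.
\]
Thus $\dim F=g(k+1)$. The constituent of type $(1,0,\ldots,0)$ has
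highest weight $-\alpha$, so it is the image of an injective
$\mf l$-homomorphism $\iota:\mf u_-\to F$.

Let $M=F\oplus\C v$, where $\mf l$ acts trivially on $v$, and
$xv=\iota(x)$ for $x\in\mf u_-$. To see that $M$ is a $P$-module, we must
check that $x\iota(y)=y\iota(x)$ for $x,y\in\mf u_-$. The difference of
the two sides defines an $\mf l$-homomorphism
$\bigwedge^2\mf u_-\to F$. This homomorphism is zero, because the type
$(1,1,0,\ldots,0)$ does not occur in $F$.

The bundle $N=\E(M)$ is an extension of $\OO$ by the globally generated
bundle $\E(F)$, so it is nef. It has rank $r(n,k)$ by \eqref{eq:rg}.
Suppose that $N(k)$ is globally generated. By Lemma~\ref{lem:gg}, some
admissible vector of $M\otimes\C_{k\epsilon_0}$ then has nonzero image in
$(M/F)\otimes\C_{k\epsilon_0}$. Regarded as an element of $M$, this vector
lies in $M^+_0$ and is killed by $f^{k+1}$. We have $M^+_0=\C v$, since
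the type $(0,\ldots,0)$ does not occur in $F$. But
$f^{k+1}v=f^k\iota(f)\ne0$ by (B), a contradiction.
\end{proof}

\subsection{Dimension estimates}

We shall twice use the following observation. If the side lengths of a
lattice box add up to $j$, then from any vertex there is a path of $j+1$
distinct lattice points in the box, in which each step changes one
coordinate by $1$.

\begin{lem}\label{lem:spread}
Let $m\ge2$ and $q\ge0$. Let $\tau$ be a dominant weight of $GL_m$ with
$\tau_1-\tau_m\ge q$. Then $\dim\tau\ge\binom{q+m-1}{m-1}$.
\end{lem}

\begin{proof}
This is clear for $m=2$. Let $m\ge3$. The constituents of the restriction
to $GL_{m-1}$ are indexed by the box
$\prod_{r=1}^{m-1}[\tau_{r+1},\tau_r]$, whose side lengths add up to at
least $q$. Follow a path from a vertex with first coordinate $\tau_1$ and
last coordinate $\tau_m$. After $t$ steps, the first coordinate exceeds
the last by at least $q-t$. By induction on $m$,
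\[
\dim\tau\ge\sum_{t=0}^q\binom{q-t+m-2}{m-2}=\binom{q+m-1}{m-1}.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dim}
Let $\sigma$ be a dominant weight of $GL_n$ and let $p,q\ge0$. Suppose
that $\sigma_1-\sigma_2\ge p$ and $\sigma_1-\sigma_n\ge p+q$. If $n\ge3$,
suppose also that $\sigma_2-\sigma_n\ge q$. Then $\dim\sigma\ge D(p,q)$.
In particular, $D(p,q)$ is weakly increasing in each variable.
\end{lem}

\begin{proof}
Weyl's formula gives
\[
\dim\sigma=\dim(\sigma_2,\ldots,\sigma_n)\cdot
\prod_{r=2}^n\frac{\sigma_1-\sigma_r+r-1}{r-1}.
\]
Each factor is at least as large as the corresponding factor for
$(p,0,\ldots,0,-q)$. For the first factor this is
Lemma~\ref{lem:spread} if $n\ge3$, and it is trivial if $n=2$.
\end{proof}

\begin{lem}\label{lem:slice}
Let $F$ be a quotient of the $P$-module $V(\La)$ in which the type $\tau$
occurs. Put $j=\sum_{r=2}^n(\tau_r-\La_r)$, and suppose that
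$\tau_1-\tau_2\ge p\ge 0$. Then the constituents of $F$ whose types have
first coordinate $\tau_1$ have total dimension at least
$\sum_{q=0}^jD(p,q)$.
\end{lem}

\begin{proof}
By (A), the type $(\tau_1,\sigma_2,\ldots,\sigma_n)$ occurs in $F$ for
every point $(\sigma_2,\ldots,\sigma_n)$ of the box
$\prod_{r=2}^n[\La_r,\tau_r]$. The side lengths of this box add up to
$j$. Since $\tau_{r+1}\le\La_r$, we have $\tau_2-\La_n\ge j$. Follow a
path from a vertex with $\sigma_n=\La_n$, chosen so that
$\sigma_2=\tau_2$ if $n\ge3$. After $t$ steps we have
$\tau_2-\sigma_n\ge j-t$, and also $\sigma_2-\sigma_n\ge j-t$ if $n\ge3$.
By Lemma~\ref{lem:dim}, the corresponding constituent has dimension at
least $D(p,j-t)$.
\end{proof}

\begin{lem}\label{lem:tele}
For $1\le e\le c$ we have
\[
\sum_{p=e}^c\ \sum_{q=0}^{c+e}D(p,q)\ge g(c)-g(e-1).
\]
\end{lem}

\begin{proof}
Cancel the terms with $p\in[e,c]$ and $q\in[0,c+1]$. What remains on the
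left is the sum of $D$ over $[e,c]\times[c+2,c+e]$. What remains on the
right is the sum over $[1,e-1]\times[e+1,c+1]$. Both sums are empty if
$e=1$. The map $(p,q)\mapsto(q-1,p+c+1)$ is a bijection from the second
rectangle to the first, and it does not decrease either coordinate. Now
use the monotonicity of $D$.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:Pn}
Let $n\ge2$ and $k\ge0$. The least rank of a nef homogeneous bundle $N$ on
$\PP^n$ such that $N(k)$ is not globally generated is $r(n,k)$.
\end{thm}

\begin{proof}
In view of Proposition~\ref{prop:ex}, it remains to show that any such
$N=\E(M)$ has $\dim M\ge1+g(k+1)$. By Theorem~\ref{thm:nef}, $M$ has a
dominant filtration. Let $t$ be a step as in Lemma~\ref{lem:lift}. Write
$\nu^t=\mu=(\mu_0,\ldots,\mu_n)$ and $a=\mu_0-\mu_1\ge0$. No lift at step
$t$ is killed by $f^{a+k+1}$.

Given a lift $v$ at step $t$ and $c\in[1,k+1]$, let $u(c)$ be the least
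index $u$ with $f^{a+c}v\in M^u$. By \eqref{eq:drop} and the choice of
$t$,
\[
t>u(1)\ge u(2)\ge\cdots\ge u(k+1)\ge1.
\]
We choose $v$ so that the sequence $(u(1),\ldots,u(k+1))$ is
lexicographically minimal.

Let $[d,c]$ be a maximal interval on which this sequence is constant, and
let $u$ be its value there. We claim that
\begin{equation}\label{eq:claim}
\dim F^u\ge g(c)-g(d-1).
\end{equation}
The maximal intervals partition $[1,k+1]$, and their values $u$ are
distinct and smaller than $t$. Summing \eqref{eq:claim} over these
intervals and adding $\dim F^t\ge1$ therefore proves the theorem.

We now prove \eqref{eq:claim}. The module $F^u$ is a quotient of some
$V(\La)$. For $b\in[d,c]$, the image of $f^{a+b}v$ in $F^u$ is a nonzero
$\mf l$-highest weight vector of weight $\mu-(a+b)\alpha$. We may thus
represent $\La$ by a tuple with $\sum\La_r=\sum\mu_r$, and this image then
has type $(\mu_1+a+b,\mu_2,\ldots,\mu_n)$. Put $s=\La_1-\mu_1$. The
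branching rule, applied with $b=d$ and with $b=c$, gives
\begin{equation}\label{eq:bounds}
s\le a+d,\qquad \La_0\ge\mu_1+a+c=\mu_0+c.
\end{equation}

We show next that $s\ge1$. Suppose that $s\le0$. By (A) and (B), the
image of $f^{a+d}v$ in $F^u$ then equals $f^{a+d}z$ for some
$z\in(F^u)^+_\mu$. Choose a preimage $\tilde z\in(M^u)^+_\mu$ of $z$, and
replace $v$ by the lift $v-\tilde z$. For $b<d$ we have $u(b)>u$, so
$u(b)$ does not change. On the other hand, $u(d)$ decreases. This
contradicts the choice of $v$.

By (A), the type $(\mu_1+p,\mu_2,\ldots,\mu_n)$ occurs in $F^u$ for every
$p\in[s,a+c]$. Since $\sum\La_r=\sum\mu_r$, it follows from
\eqref{eq:bounds} that
\[
\sum_{r=2}^n(\mu_r-\La_r)=(\La_0-\mu_0)+s\ge c+s.
\]
As $\mu_1\ge\mu_2$, Lemma~\ref{lem:slice} applies to each of these types
and yields
\[
\dim F^u\ge\sum_{p=s}^{a+c}\ \sum_{q=0}^{c+s}D(p,q).
\]
Let $e=\min\{s,d\}$, so that $1\le e\le c$. The interval $[s,a+c]$ begins
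at $s\ge e$. It has at least $c-e+1$ elements, because $a\ge0$ and
$s\le a+d$. By the monotonicity of $D$ and Lemma~\ref{lem:tele},
\[
\dim F^u\ge\sum_{p=e}^{c}\ \sum_{q=0}^{c+e}D(p,q)
\ge g(c)-g(e-1)\ge g(c)-g(d-1).
\]
This is \eqref{eq:claim}.
\end{proof}

By Theorem~\ref{thm:ample}, the ample homogeneous bundles on $\PP^n$ are
exactly the bundles $N(1)$ with $N$ nef and homogeneous. We thus have the
following.

\begin{cor}
For $n\ge2$, the least rank of an ample homogeneous bundle on $\PP^n$
which is not globally generated is $r(n,1)$. For $n=2,3,4$ it equals
$33$, $141$, $416$, respectively.
\end{cor}

\section{The quadric surface}\label{sec:quadric}

In this section, we solve the same problem on $\PP^1\times\PP^1$. Here
$G=SL_2\times SL_2$, $J=\emptyset$, and weights are pairs of integers. The
operators $f_1$ and $f_2$ commute. A quotient of the $P$-module
$V(\nu_1,\nu_2)$ has a basis consisting of the nonzero monomials
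$f_1^if_2^jw$, where $w$ is the generator. These monomials have distinct
weights, and they satisfy $i\le\nu_1$ and $j\le\nu_2$.

\begin{thm}\label{thm:quadric}
Let $k,l\ge0$. The least rank of a nef homogeneous bundle $N$ on
$\PP^1\times\PP^1$ such that $N(k,l)$ is not globally generated is
\[
(2k+3)(2l+3)-(k+1)(l+1)+1.
\]
In particular, the least rank of an ample homogeneous bundle which is not
globally generated is $22$.
\end{thm}

\begin{proof}
We begin with an example. Let $F$ be the quotient of $V(2k+2,2l+2)$ by
the submodule generated by $f_1^{k+2}f_2^{l+2}w$. Then
\[
\dim F=(2k+3)(2l+3)-(k+1)(l+1).
\]
The weight space $F_0$ is spanned by $z=f_1^{k+1}f_2^{l+1}w$. Let
$M=F\oplus\C v$, where $v$ has weight $0$, $f_1v=0$ and $f_2v=f_2z$. This
is a $P$-module, since $f_1f_2z=0$. The bundle $\E(M)$ is an extension of
$\OO$ by $\E(F)$, so it is nef. If $\E(M)(k,l)$ were globally generated,
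then by Lemma~\ref{lem:gg} some vector $v-cz$ with $c\in\C$ would be
killed by both $f_1^{k+1}$ and $f_2^{l+1}$. As $f_1^{k+1}z\ne0$, the first
condition forces $c=0$. As $f_2^{l+1}z\ne0$, the second forces $c=1$. This
is a contradiction.

Conversely, let $\E(M)$ be nef, with $\E(M)(k,l)$ not globally generated.
Take a dominant filtration and a step $t$ as in Lemma~\ref{lem:lift}.
Write $\nu^t=\mu=(\mu_1,\mu_2)$, and put $m_1=\mu_1+k+1$ and
$m_2=\mu_2+l+1$. Let $u$ be the least index such that $f_1^{m_1}v$ and
$f_2^{m_2}v$ both lie in $M^u$ for some lift $v$ at step $t$. Then
$1\le u<t$. Let $x$ and $y$ be the images of these two vectors in $F^u$,
which is a quotient of some $V(\nu_1,\nu_2)$ with generator $w$.

If a nonzero monomial $f_1^if_2^jw$ has $h_1$-weight $\mu_1-2m_1$, then
$\nu_1-2i=\mu_1-2m_1$ and $i\le\nu_1$, and hence
\begin{equation}\label{eq:deep}
i\ge2m_1-\mu_1=m_1+k+1.
\end{equation}
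In particular, $x\in f_1^{m_1}F^u_\mu$. After changing $v$ by an element
of $M^u_\mu$, we may assume that $x=0$. Then $y\ne0$, by the minimality of
$u$. By the analogue of \eqref{eq:deep} for $f_2$, we have
$y=f_2^{m_2}z$, where $z\in F^u_\mu$ is a nonzero multiple of a monomial
$f_1^if_2^jw$ with $j\ge l+1$.

We must have $f_1^{m_1}z\ne0$. Otherwise, subtracting a preimage of $z$
from $v$ would make both $x$ and $y$ vanish. Applying \eqref{eq:deep} to
$f_1^{m_1}z$ gives $i\ge k+1$. Since $m_1\ge k+1$ and $m_2\ge l+1$, it
follows that
\[
f_1^{2k+2}f_2^{l+1}w\ne0,\qquad f_1^{k+1}f_2^{2l+2}w\ne0.
\]
All divisors of these two monomials are then nonzero in $F^u$, and there
are $(2k+3)(2l+3)-(k+1)(l+1)$ of them. Adding $\dim F^t\ge1$ gives the
lower bound.

The last statement is the case $k=l=1$, by Theorem~\ref{thm:ample}.
\end{proof}

\bigskip
\frenchspacing

\begin{thebibliography}{HMP}

\bibitem[BHN]{BHN} I.~Biswas, K.~Hanumanthu and D.S.~Nagaraj,
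{\em Positivity of vector bundles on homogeneous varieties},
Internat. J. Math. {\bf 31} (2020), 2050097.

\bibitem[Bo]{Bo} R.~Bott, {\em Homogeneous vector bundles},
Ann. of Math. {\bf 66} (1957), 203--248.

\bibitem[De]{De} J.-P.~Demailly,
{\em Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem[DJS]{DJS} S.~Di Rocco, K.~Jabbusch and G.G.~Smith,
{\em Toric vector bundles and parliaments of polytopes},
Trans. Amer. Math. Soc. {\bf 370} (2018), 7715--7741.

\bibitem[Gi]{Gi} D.~Gieseker,
{\em $p$-ample bundles and their Chern classes},
Nagoya Math. J. {\bf 43} (1971), 91--116.

\bibitem[Gr]{Gr} P.~Griffiths,
{\em Hermitian differential geometry, Chern classes, and positive vector
bundles}, Global Analysis (Papers in Honor of K.~Kodaira),
Univ. Tokyo Press, 1969, 185--251.

\bibitem[Ha]{Ha} R.~Hartshorne, {\em Ample vector bundles},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 29} (1966), 63--94.

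\bibitem[HMP]{HMP} M.~Hering, M.~Musta\c t\u a and S.~Payne,
{\em Positivity properties of toric vector bundles},
Ann. Inst. Fourier {\bf 60} (2010), 607--640.

\bibitem[La]{La} R.~Lazarsfeld,
{\em Positivity in algebraic geometry II},
Ergeb. Math. Grenzgeb. {\bf 49}, Springer-Verlag, Berlin, 2004.

\bibitem[Mo]{Mo} A.~Molev,
{\em Gelfand--Tsetlin bases for classical Lie algebras},
Handbook of Algebra, Vol.~4, Elsevier, 2006, 109--170.

\bibitem[OR1]{OR1} G.~Ottaviani and E.~Rubei,
{\em Resolutions of homogeneous bundles on $\PP^2$},
Ann. Inst. Fourier {\bf 55} (2005), 973--1015.

\bibitem[OR2]{OR2} G.~Ottaviani and E.~Rubei,
{\em Quivers and the cohomology of homogeneous vector bundles},
Duke Math. J. {\bf 132} (2006), 459--508.

\bibitem[Sn1]{Sn1} D.~Snow,
{\em On the ampleness of homogeneous vector bundles},
Trans. Amer. Math. Soc. {\bf 294} (1986), 585--594.

\bibitem[Sn2]{Sn2} D.~Snow, {\em Homogeneous vector bundles},
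Group Actions and Invariant Theory (Montreal, 1988),
CMS Conf. Proc. {\bf 10}, Amer. Math. Soc., 1989, 193--205.

\bibitem[Um]{Um} H.~Umemura,
{\em Some results in the theory of vector bundles},
Nagoya Math. J. {\bf 52} (1973), 97--128.

\end{thebibliography}
\end{document}
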